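# Optimal Confidence Sets for Kernel Regression, with Nominal Coverage for Every Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct bootstrap confidence sets for kernel regression that have nominal coverage and the smallest possible size in the kernel norm. The main result holds for every bounded kernel, every regressor distribution, and heteroscedastic errors with four moments. The diameter adapts to unknown smoothness and matches a lower bound that we prove for each spectrum, apart from a term that matters only when the spectrum has very large gaps. Under the polynomial and exponential decay studied by Singh and Vijaykumar, a ball around kernel ridge regression attains nominal coverage at exactly the minimax rate, with no incremental factor. With a different center, the ball also attains the minimax constant.

## 1 Introduction and related work

We study confidence sets for a regression function in a reproducing kernel Hilbert space $H$. The $H$ norm is a convenient measure of error for regressors such as rankings or graphs. It can be computed from the kernel matrix, and it dominates the supremum norm.

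The closest earlier result is Theorem 1 of Singh and Vijaykumar (2023), hereafter SV. It gives bootstrap balls around kernel ridge regression (KRR) under bounded errors, smoothness $r\in(1,3]$, and two-sided polynomial or exponential eigenvalue decay. Their radius exceeds the minimax rate by a small power of $n$. Under polynomial decay it is also inflated by $1+1/\log n$, and coverage is not shown to approach the nominal level. We ask whether nominal coverage and optimal size can hold together, and for which spectra.

Our primary contribution is an answer that needs no eigenvalue decay assumption. Theorem 1 gives a convex set, for any $r>1$, whose coverage error is polynomially small uniformly over kernels and regressor distributions. Its diameter is governed by an estimation rate and a testing rate, and we prove that neither can be improved for any spectrum. This determines how far a confidence set can adapt to smoothness.

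Our second contribution concerns balls. On a class of spectra containing both regimes of SV, Theorem 2 removes the loss in rate and the inflation, with no sample splitting. Theorem 3 obtains the optimal constant. A new radius is necessary: at or near the minimax tuning, no inflation factor gives the SV ball uniformly nominal coverage under polynomial decay (Proposition 1).

The idea of building a confidence set from an estimate of the loss is classical. See Li (1989), Beran and Dümbgen (1998), Juditsky and Lambert-Lacroix (2003), Baraud (2004), Cai and Low (2006), Robins and van der Vaart (2006), and Bull and Nickl (2013). That literature also explains the role of testing rates and of the bound of Pinsker (1980). It works in a known basis, and the random design result of Robins and van der Vaart takes the regressor distribution as known. Aronow and Lopatto (2026) allow an unknown density bounded above and below, and obtain conservative $L^2$ balls using wavelets.

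Our benchmarks also have precedents. The testing rate is that of an inverse Gaussian sequence model (Ingster, Sapatinas and Suslina, 2012; Laurent, Loubes and Marteau, 2012). Estimation rates in $H$ norm appear in Blanchard and Mücke (2018) and Fischer and Steinwart (2020). Meister (2011) obtains sharp estimation constants in functional linear regression. In the supremum norm, Cheng, Chen and Lin (2026) give nearly minimax bands under polynomial decay and an embedding condition. Their results complement ours.

The difficulty here is that the basis is random, its eigenfunctions are unrestricted, and the error variances are unknown. We show that the kernel bound alone supplies the leverage conditions that inference on quadratic forms usually assumes (e.g., Kline, Saggio and Sølvsten, 2020).

Section 2 sets up the model, Section 3 states the results, and Section 4 presents the two underlying tools. The appendix contains the proofs.

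## 2 Model and assumptions

We write $\|\cdot\|$ for the $H$ norm, $|\cdot|$ for the Euclidean norm, and $\circ$ for the entrywise product. Constants in $\lesssim$ may depend on the level $\alpha\in(0,1)$, the smoothness exponents, and the constants in Assumptions 1 and 2. They depend on the kernel and regressor distribution only where a decay condition is invoked. All statements are for $n$ above a constant of the same kind.

### 2.1 Previous work: Spectral estimators in closed form

We observe $n$ i.i.d. pairs with $Y_i=f_0(X_i)+\varepsilon_i$. The kernel $k$ is measurable, $H$ is separable, and we rescale so that $k(x,x)\le1$. Let $k_x=k(x,\cdot)$. The covariance $T=\mathbb E(k_X\otimes k_X^*)$ has eigenvalues $\nu_1\ge\nu_2\ge\cdots$ and $H$-orthonormal eigenfunctions $e_j$. Its sample version is $\hat T$. Put $T_t=T+t$ and $\hat T_t=\hat T+t$.

Diagonalize the kernel matrix as $K=\sum_j n\hat\nu_ju_ju_j^\top$, with $\hat\nu_j$ nonincreasing. For $\hat\nu_j>0$, define
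$$
a_j=\frac1{n\hat\nu_j},\qquad \hat e_j=a_j^{1/2}\sum_iu_{ji}k_{X_i},\qquad y_j=a_j^{1/2}u_j^\top Y .
$$
The $\hat e_j$ are orthonormal eigenfunctions of $\hat T$, and
$$
y_j=\theta_j+\xi_j,\qquad \theta_j=\langle f_0,\hat e_j\rangle,\qquad \xi_j=a_j^{1/2}u_j^\top\varepsilon .
$$
Let $P_m$ project onto the span of $\hat e_1,\dots,\hat e_m$. Principal component regression and the estimator with filter $\psi$ are
$$
\tilde f_m=\sum_{j\le m}y_j\hat e_j,\qquad \hat f=\sum_j\psi_jy_j\hat e_j,\qquad \psi_j=\psi(\hat\nu_j/\lambda).
$$
KRR is the case $\psi(x)=x/(1+x)$.

### 2.2 Main assumptions: Smoothness and four moments

**Assumption 1 (Source condition).** For some $r>1$ and $R>0$, $f_0$ belongs to $\Theta_r=\{T^{(r-1)/2}h:\|h\|\le R\}$.

This is the ball of radius $R$ in the space $H^r$ of SV. We abbreviate $\bar r=(r-1)/2$.

**Assumption 2 (Errors).** Almost surely, $\mathbb E(\varepsilon|X)=0$, $0<\underline\sigma^2\le\mathbb E(\varepsilon^2|X)\le\bar\sigma^2$, and $\mathbb E(\varepsilon^4|X)\le M_4$.

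Both assumptions are maintained throughout. We take $M_4\ge3\bar\sigma^4$, so that $N(0,\bar\sigma^2)$ errors are allowed.

### 2.3 Goal: Nominal coverage at the smallest size

We want coverage to converge to $1-\alpha$ uniformly on $\Theta_r$. To describe size, let
$$
v_j=\sum_{l\le j}\frac1{n\nu_l},\qquad s_j=\Big\{\sum_{l\le j}\frac1{(n\nu_l)^2}\Big\}^{1/2}.
$$
Their sample versions $\hat v_j$ and $\hat s_j$ use $\hat\nu_l$ in place of $\nu_l$.

**Definition 1 (Estimation and testing rates).** With maxima over $\{j:\nu_j>0\}$,
$$
\rho_n^2(r)=\max_j\min(v_j,R^2\nu_j^{r-1}),\qquad \tau_n^2(r)=\max_j\min(s_j,R^2\nu_j^{r-1}).
$$

Since $s_j\le v_j$, we have $\tau_n(r)\le\rho_n(r)$. We also use
$$
\mu_r=(n^{-1}\log^2n)^{1/\max(1,r-1)},\qquad\text{so that}\qquad \mu_r^{r-1}=(n^{-1}\log^2n)^{\min(1,r-1)} .
$$

### 2.4 Additional assumption: Regular spectrum

The next condition is used for balls only. It plays no part in Theorem 1.

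**Assumption 3 (Regular spectrum).** There are $L>1$, $\gamma_0\in(0,1)$, and a continuous nonincreasing function $N:(0,\infty)\to[1,\infty)$ with $N(0+)=\infty$, such that
$$
\#\{j:t<\nu_j\le Lt\}\asymp N(t)\ \text{ for small }t,\qquad N(t/x)\lesssim x^{\gamma_0}N(t)\ \text{ for }x\ge1 .
$$

Under this assumption, let $\lambda_n$ solve $n\lambda_n^r=N(\lambda_n)$, and put $N_n=N(\lambda_n)$. Then $\rho_n^2(r)\asymp\lambda_n^{r-1}$ (Appendix D). Both regimes of SV are regular.

| | $\nu_j\asymp j^{-\beta}$, $\beta>1$ | $\nu_j\asymp\exp(-c_1j^\gamma)$, $0<\gamma<1$ |
|---|---|---|
| $N(t)$ | $1+t^{-1/\beta}$ | $\log^{1/\gamma-1}(e+1/t)$ |
| order of $\rho_n^2(r)$ | $n^{-\beta(r-1)/(r\beta+1)}$ | $(n^{-1}\log^{1/\gamma-1}n)^{(r-1)/r}$ |
| order of $\tau_n^2(r)$ | $n^{-2\beta(r-1)/(2r\beta+1)}$ | $(n^{-1}\log^{(1/\gamma-1)/2}n)^{(r-1)/r}$ |

## 3 Optimal confidence sets

### 3.1 This work: Bootstrapping the distance to a pilot

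We compare the center of the set with a pilot estimate that has less bias. For $\ell>0$, let $m(\ell)$ be the last index with $\hat s_j\le\ell\hat\nu_j^{r-1}$, or zero if there is none. Given $m$, the pilot is $\tilde f_m$, its residuals are $\hat\varepsilon_i=Y_i-\tilde f_m(X_i)$, and its multiplier bootstrap is
$$
\mathfrak B=\sum_{j\le m}\mathfrak B_j\hat e_j,\qquad \mathfrak B_j=a_j^{1/2}u_j^\top(\hat\varepsilon\circ q),\qquad q\sim N(0,I_n).
$$
The symbols $\mathbb P^*$ and $\mathbb E^*$ refer to $q$, given the data.

**Algorithm 1 (Convex confidence set).** Take two independent samples of size $n$.

1. From the first sample, compute any estimator $g\in H$. The default is $g=\tilde f_{\hat J}$, where $\hat J$ maximizes $\|\tilde f_j\|^2-8\bar\sigma^2\hat v_j$ over $0\le j\le m(R^2)$.
2. From the second sample, compute $m=m(R^2)$, $\tilde f_m$ and $\mathfrak B$.
3. Report the set $\hat C$ of all $f\in H$ that satisfy
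$$
\mathbb P^*\big\{\|P_m(f-g)+\mathfrak B\|\le\|\tilde f_m-P_mg\|\big\}\ge\alpha,\qquad \|f-P_mf\|^2\le2R^2(\hat\nu_{m+1}+\mu_r)^{r-1}.
$$

Gaussian measures are symmetric and log-concave, so $\hat C$ is convex and symmetric about $P_mg$. It may be empty, in which case its diameter is zero and it fails to cover. Splitting one sample in half changes the rates below only by constants.

### 3.2 Main result: Nominal coverage and optimal diameter

**Theorem 1 (Every spectrum).** Let $r'\ge r>1$. The following hold with constants that do not depend on the kernel or the regressor distribution.

(a) *Coverage.* For any $g$ and any $f_0\in\Theta_r$, if $nR^2\nu_1^r\ge2$ then
$$
\big|\mathbb P(f_0\in\hat C)-(1-\alpha)\big|\lesssim n^{-(r-1)/(18r+9)} .
$$
The implied lower bound on coverage holds without the condition on $\nu_1$.

(b) *Size.* For any $g$ and any $f_0\in\Theta_r$,
$$
\mathbb E\operatorname{diam}^2(\hat C)\lesssim\mathbb E\|g-f_0\|^2+\tau_n^2(r)+\mu_r^{r-1}.
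$$
For the default $g$, which does not use $r'$,
$$
\sup_{f_0\in\Theta_{r'}}\mathbb E\operatorname{diam}^2(\hat C)\lesssim\rho_n^2(r')+\tau_n^2(r)+\mu_r^{r-1}.
$$

(c) *Optimality.* Let $\alpha<1/2$. Suppose the errors are $N(0,\bar\sigma^2)$ and the regressor distribution is known. Every set $C$ with coverage at least $1-\alpha$ on $\Theta_r$ satisfies
$$
\sup_{f_0\in\Theta_{r'}}\mathbb E\operatorname{diam}^2(C)\gtrsim\rho_n^2(r')+\tau_n^2(r).
$$

The condition in (a) holds for large $n$ whenever $T\neq0$ is fixed.

**Remark 1 (The extra term).** For every $j$, $\tau_n^2(r)\ge\min\{(n\nu_j)^{-1},R^2\nu_j^{r-1}\}$. Suppose $\log\nu_{j+1}/\log\nu_j\to1$, which covers polynomial decay and exponential decay with any $\gamma>0$. Then some $\nu_j$ equals $n^{-1/r+o(1)}$, so $\mu_r^{r-1}=o\{\tau_n^2(r)\}$ and the bounds in (b) and (c) match. For an arbitrary spectrum and $r\ge2$, the condition in (a) gives $\tau_n^2(r)\ge1/n$, so they differ by at most a factor $\log^2n$.

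For $r<2$, the extra term is unavoidable up to logarithms when the regressor distribution is unknown. Take $k(x,x')=1\{x=x'\}$ on $\{0,1\}$. Compare the model $X\equiv0$, $f_0=0$ with the model $\mathbb P(X=1)=\eta/n$, $f_0=R(\eta/n)^{\bar r}k_1$. The two samples can be coupled to agree with probability at least $1-\eta$. For $\eta<1-2\alpha$, a set valid under both has $\mathbb E\operatorname{diam}^2\gtrsim n^{1-r}$ in the first model, although $\rho_n^2=1/n$ there.

Comparing exponents in the table gives the range of adaptation.

**Corollary 1 (Adaptation).** Let $\nu_j\asymp j^{-\beta}$ and $\alpha<1/2$. A set with asymptotic coverage $1-\alpha$ uniformly on $\Theta_r$ can shrink at the minimax rate of $\Theta_{r'}$ if and only if
$$
r'-1\le\frac{2\beta+2}{2\beta+1}(r-1).
$$
Algorithm 1 does so for all such $r'\ge r$ at once.

### 3.3 Balls around KRR, and the optimal constant

Call a filter $\psi:[0,\infty)\to[0,1]$ *admissible* if $\psi(x)\lesssim x$ and $1-\psi(x)\lesssim x^{-\bar r}$. KRR is admissible for $r\le3$. Iterated KRR, $1-(1+x)^{-p}$, is admissible for $r\le2p+1$. Gradient flow, $1-e^{-x}$, is admissible for every $r$.

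**Algorithm 2 (Confidence ball).** Take one sample, an admissible filter, and $\lambda,\ell>0$.

1. Compute $\hat f$, $m=m(\ell)$, $\tilde f_m$ and $\mathfrak B$.
2. Compute a bootstrap $(1-\alpha)$-quantile $\hat t$ of $\sum_{j\le m}(2\psi_j-1)\mathfrak B_j^2$.
3. Report $\hat C^\circ=\{f:\|f-\hat f\|^2\le\hat\varrho^2\}$, where $\hat\varrho^2=\|\hat f-\tilde f_m\|^2+\hat t$.

**Theorem 2 (Minimax balls with nominal coverage).** Suppose Assumption 3 holds, and put $\kappa=(r-1)/(4r+2)$. Let $\lambda$ be a function of the regressors with $\lambda\asymp\lambda_n$ outside an event of probability $O(1/n)$. Let $\ell\to\infty$ with $\ell\le N_n^\kappa$. Then, for some $c>0$ and uniformly over $f_0\in\Theta_r$,
$$
\big|\mathbb P(f_0\in\hat C^\circ)-(1-\alpha)\big|\lesssim\ell^{-c},\qquad \frac{\hat\varrho^2}{\|\hat f-f_0\|^2}=1+O_p(N_n^{-\kappa}),\qquad \hat\varrho^2=O_p\{\rho_n^2(r)\}.
$$
One valid choice is $\lambda=\hat\nu_J$, where $J$ is the last index with $\hat v_j\le\hat\nu_j^{r-1}$.

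With this $\lambda$ and $\ell=\log\log n$, one procedure covers both regimes of SV. It needs neither $R$, nor $\bar\sigma$, nor the rate of decay. Since $|f(x)|\le\|f\|$, the band $\hat f(x)\pm\hat\varrho$ is asymptotically valid for all $x$ simultaneously.

Under polynomial decay, scaling $\hat\varrho$ by $1+1/\log n$ sends coverage to one, and scaling it by $1-1/\log n$ sends coverage to zero. The inflated ball is therefore valid and sharp in the sense of SV, with zero tolerance for large $n$.

To optimize the constant, take Pinsker's filter $\psi(x)=(1-x^{-\bar r})_+$ and define
$$
\mathcal P_n=\min_{\lambda>0}\Big\{R^2\lambda^{r-1}+\bar\sigma^2\sum_j\frac{\psi(\nu_j/\lambda)^2}{n\nu_j}\Big\}. \tag{1}
$$
Let $\operatorname{rad}(C)$ be the infimum of the radii of balls containing $C$.

**Theorem 3 (Optimal constant).** Suppose Assumption 3 holds. Run Algorithm 2 with Pinsker's filter, $\ell$ as in Theorem 2, and $\lambda$ minimizing (1) with $\hat\nu_j$ in place of $\nu_j$. Then Theorem 2 applies, and $\hat\varrho^2\le\{1+o_p(1)\}\mathcal P_n$ uniformly on $\Theta_r$.

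Conversely, suppose sets $C_n$ have coverage at least $1-\alpha-o(1)$ on $\Theta_r$ under $N(0,\bar\sigma^2)$ errors. Then, for every $\eta>0$,
$$
\liminf_n\sup_{f_0\in\Theta_r}\mathbb P\{\operatorname{rad}^2(C_n)\ge(1-\eta)\mathcal P_n\}\ge1-\alpha .
$$

### 3.4 An incremental factor cannot give nominal coverage

Let $\hat C^{\rm SV}_\delta$ be the ball of SV's Algorithm 1 with incremental factor $\delta$. Appendix E recalls its radius.

**Proposition 1 (Necessity of a new radius).** Let $\nu_j\asymp j^{-\beta}$ and $r\in(1,3]$, and fix the error law. Let $\lambda\asymp n^{-(\beta+\epsilon)/(r\beta+1)}$ with $\epsilon\ge0$ sufficiently small.

(a) If $\delta=0$, then $\inf_{f_0\in\Theta_r}\mathbb P(f_0\in\hat C^{\rm SV}_\delta)\to0$.

(b) If $\delta=1/\log n$ and $\epsilon>0$, the same infimum tends to $1$.

(c) No deterministic sequence $\delta_n$ makes coverage converge to $1-\alpha$ uniformly on $\Theta_r$.

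## 4 Nonasymptotic tools

### 4.1 Bootstrap for quadratic statistics

Condition on the regressors and fix $m\ge1$. Put $\xi=\tilde f_m-P_mf_0$, whose coordinates are the $\xi_j$. For constants $w_j\in[-1,1]$ and $d_j\in\mathbb R$, define
$$
Q(z)=\sum_{j\le m}(w_jz_j^2+d_jz_j),\qquad s=\hat s_m,\qquad S^2=s^2+\sum_{j\le m}a_jd_j^2 .
$$
Let $b=\|f_0-P_mf_0\|$ and $\omega^2=s+b^2$.

**Proposition 2 (Conditional bootstrap).** Suppose $\omega\le\omega_0$. For every configuration of regressors, the following hold, with constants that may also depend on $\omega_0$ and $c_0$.

(a) $\mathbb E|Q(\mathfrak B)-Q(\xi)|\lesssim S$. The bootstrap covariance $\hat\Sigma$ of $\mathfrak B$ satisfies $\mathbb E\|\hat\Sigma\|_{\rm HS}\lesssim s$.

(b) Suppose $\sum_{j\le m}w_j^2a_j^2\ge c_0s^2$ with $c_0>0$. For any bootstrap $(1-\alpha)$-quantile $\hat t$ of $Q(\mathfrak B)$ and any random variable $V$,
$$
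\big|\mathbb P\{Q(\xi)+V\le\hat t\}-(1-\alpha)\big|\lesssim\omega^{1/9}+(\mathbb E|V|/S)^{1/3}.
$$

The statistic $Q(\xi)$ need not be asymptotically normal. This is why one argument handles finite rank and slow decay alike.

### 4.2 Smoothness in the sample basis

**Proposition 3 (Empirical source condition).** Let $t_0=C_0n^{-1}\log n$ for a large universal $C_0$. There is an event $\mathcal E$, determined by the regressors, with $\mathbb P(\mathcal E)\ge1-1/n$, on which:

(a) $\|T_t^{-1/2}(\hat T-T)T_t^{-1/2}\|_{\rm op}\le(t_0/t)^{1/2}$ for all $t\in[t_0,2]$;

(b) $|\hat\nu_j-\nu_j|\le2\{t_0\max(\nu_j,t_0)\}^{1/2}$ for all $j$;

(c) $\|(\hat T+\mu_r)^{-\bar r}f\|\le R\{1+C(r)/\sqrt{\log n}\}$ for all $f\in\Theta_r$.

In particular, on $\mathcal E$, for every $j\ge0$,
$$
\|f_0-P_jf_0\|^2\le2R^2(\hat\nu_{j+1}+\mu_r)^{r-1}. \tag{2}
$$

## 5 Discussion: What remains open

For spectra with very large gaps, our bounds differ by the term in Remark 1, and we have not determined its exact logarithmic factor. The exponents in our coverage errors are not optimized, and we do not claim the rate that SV state for their larger ball under exponential decay. Our optimality results concern the $H$ norm, so the implied uniform bands may be conservative.

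---

## Appendix A. Bootstrap: Proof of Proposition 2

**Notation.** All expectations are conditional on the regressors, and $\sigma_i^2=\mathbb E(\varepsilon_i^2|X_i)$. We use two standard bounds for a vector $z$ with independent centered entries and bounded fourth moments. For any matrix $W$ and vector $x$,
$$
\operatorname{Var}(z^\top Wz)\lesssim\|W\|_{\rm HS}^2,\qquad \mathbb E(x^\top z)^4\lesssim|x|^4. \tag{3}
$$
With sums over $j\le m$, define
$$
\Pi=\sum u_ju_j^\top,\quad A=\sum a_ju_ju_j^\top,\quad M=\sum w_ja_ju_ju_j^\top,\quad h=\sum d_ja_j^{1/2}u_j .
$$
Let $\Delta$ be the diagonal part of $M$, and put $F(x)=x^\top(M-\Delta)x+h^\top x$. Then $Q(\xi)=\varepsilon^\top\Delta\varepsilon+F(\varepsilon)$. The influences $I_i=(M^2)_{ii}+h_i^2$ sum to at most $S^2$.

**Lemma A.1 (Leverage).** For every $i$, we have $\Pi_{ii}\le s$, $|M_{ii}|\le A_{ii}\le a_m^2$, and $I_i\le sS^2$. Moreover,
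$$
\|\Delta\|_{\rm HS}^2\le s^3,\qquad \sum_iA_{ii}\Pi_{ii}\le2s^2 .
$$

*Proof.* We have $\sum_lu_{li}^2/a_l=K_{ii}\le1$, and $a_l$ is nondecreasing. Hence
$$
\sum_{l\le j}a_l^pu_{li}^2\le a_j^{p+1}\qquad(p\ge0).
$$
Taking $j=m$ and $p=0,1,2$ gives $\Pi_{ii}\le a_m\le s$, $A_{ii}\le a_m^2$ and $(M^2)_{ii}\le s^3$. Cauchy–Schwarz gives $h_i^2\le\Pi_{ii}|h|^2$ and $M_{ii}^2\le\Pi_{ii}(M^2)_{ii}$, which bound $I_i$ and $\|\Delta\|_{\rm HS}$. Finally, order each pair of indices and use $p=0$:
$$
\sum_iA_{ii}\Pi_{ii}\le2\sum_{j\le m}a_j\sum_iu_{ji}^2\sum_{l\le j}u_{li}^2\le2\sum_{j\le m}a_j^2 .\qquad\square
$$

**Step 1: Residuals.** Let $\bar f_i=(f_0-P_mf_0)(X_i)$. Then $|\bar f_i|\le b$ and $|\bar f|^2\le n\hat\nu_mb^2=b^2/a_m$. The residual error is $\tilde\varepsilon=\hat\varepsilon-\varepsilon=\bar f-\Pi\varepsilon$. By (3), $\mathbb E\tilde\varepsilon_i^4\lesssim\omega^4$, and hence $\mathbb E\hat\varepsilon_i^4\lesssim1$.

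The difference $D=Q(\mathfrak B)-\varepsilon^\top\Delta\varepsilon-F(\varepsilon\circ q)$ equals
$$
\{F(\hat\varepsilon\circ q)-F(\varepsilon\circ q)\}+\sum_iM_{ii}\hat\varepsilon_i^2(q_i^2-1)+\tilde\varepsilon^\top\Delta\tilde\varepsilon+2\bar f^\top\Delta\varepsilon-2\varepsilon^\top\Delta\Pi\varepsilon .
$$
We bound the five terms using Lemma A.1.

1. The first has second moment $2\sum_{i\ne l}M_{il}^2\mathbb E(\hat\varepsilon_i\hat\varepsilon_l-\varepsilon_i\varepsilon_l)^2+\sum_ih_i^2\mathbb E\tilde\varepsilon_i^2\lesssim\omega^2S^2$.
2. The second has second moment $\lesssim\|\Delta\|_{\rm HS}^2\le s^3$.
3. The third has absolute mean at most $\sum_iA_{ii}(\bar f_i^2+\bar\sigma^2\Pi_{ii})\lesssim sb^2+s^2$.
4. The fourth has second moment $\lesssim b^2s^3$.
5. The fifth has mean of size $\lesssim\sum_iA_{ii}\Pi_{ii}\lesssim s^2$, and variance $\lesssim s^3$ by (3).

Therefore
$$
\mathbb E|D|\lesssim\omega S. \tag{4}
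$$
Both $F(\varepsilon)$ and $F(\varepsilon\circ q)$ have second moment $\lesssim S^2$, so (4) gives the first claim in (a). The second follows from $\mathbb E\|\hat\Sigma\|_{\rm HS}^2=\sum_{i,l}A_{il}^2\mathbb E(\hat\varepsilon_i^2\hat\varepsilon_l^2)\lesssim s^2$.

**Step 2: Anti-concentration.** For (b), we may assume that $\omega$ is below a small constant. Let $G=F(\sigma\circ\zeta)$ with $\zeta\sim N(0,I_n)$, and let $\Psi$ be its distribution function. Since $\|M-\Delta\|_{\rm HS}^2\ge(c_0-s)s^2$, we have $\operatorname{Var}G\gtrsim S^2$.

Carbery and Wright (2001) show that a nonzero polynomial $p$ of degree at most two satisfies $\mathbb P\{|p(\zeta)|\le x(\mathbb Ep(\zeta)^2)^{1/2}\}\le C\sqrt x$, with $C$ universal. Thus
$$
\sup_t\mathbb P(|G-t|\le xS)\lesssim\sqrt x. \tag{5}
$$

**Step 3: Invariance.** Put $\eta=\omega^{1/9}$. Let $\phi:\mathbb R\to[0,1]$ satisfy $|\phi^{(p)}|\lesssim(\eta^2S)^{-p}$ for $p\le3$. We use Lindeberg replacement, as in Mossel, O'Donnell and Oleszkiewicz (2010).

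Replace the inputs of $F$ by $\sigma_i\zeta_i$, one at a time. The function $F$ is affine in input $i$. Its slope is independent of that input and has $L^4$ norm $\lesssim I_i^{1/2}$ by (3). The first two moments of the inputs match, so a third order Taylor expansion gives
$$
|\mathbb E\phi(F(z))-\mathbb E\phi(G)|\lesssim(\eta^2S)^{-3}\sum_iI_i^{3/2}\le\eta^{-6}\omega=\eta^3 \tag{6}
$$
for both $z=\varepsilon$ and $z=\varepsilon\circ q$.

Following Hoeffding (1952), take an independent copy $q'$ of $q$. The pairs $(\varepsilon_iq_i,\varepsilon_iq_i')$ are independent and centered, with covariance $\sigma_i^2I_2$. Replacing them by Gaussian pairs in the same way shows that
$$
\mathbb E\{\phi(F(\varepsilon\circ q))\,\phi(F(\varepsilon\circ q'))\}=\{\mathbb E\phi(G)\}^2+O(\eta^3).
$$
Together with (6), this gives
$$
\mathbb E\{\mathbb E^*\phi(F(\varepsilon\circ q))-\mathbb E\phi(G)\}^2\lesssim\eta^3. \tag{7}
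$$

**Step 4: Quantiles.** Fix $t$. Choose $\phi_+$ as in Step 3, falling from one to zero on $[t+\eta^2S,t+2\eta^2S]$. Choose $\phi_-$ falling on $[t-2\eta^2S,t-\eta^2S]$. By (5), $\mathbb E\phi_\pm(G)=\Psi(t)+O(\eta)$. So (6) implies
$$
\sup_t|\mathbb P\{F(\varepsilon)\le t\}-\Psi(t)|\lesssim\eta. \tag{8}
$$
Let $\hat\Psi(t)=\mathbb P^*\{F(\varepsilon\circ q)+D\le t\}$ and $\pi=\mathbb P^*(|D|>\eta^2S)$. Then
$$
\mathbb E^*\phi_-(F(\varepsilon\circ q))-\pi\le\hat\Psi(t)\le\mathbb E^*\phi_+(F(\varepsilon\circ q))+\pi .
$$
By (4), $\mathbb E\pi\lesssim\eta^7$. With (7) and Markov's inequality, we obtain $\mathbb P\{|\hat\Psi(t)-\Psi(t)|>C_1\eta\}\lesssim\eta$ for a constant $C_1$.

Choose $t_\pm$ with $\Psi(t_\pm)=1-\alpha\pm2C_1\eta$. With probability $1-O(\eta)$, we have $\hat\Psi(t_-)<1-\alpha<\hat\Psi(t_+)$, and therefore
$$
t_-\le\hat t-\varepsilon^\top\Delta\varepsilon\le t_+ .
$$
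Put $y=\mathbb E|V|/S$, so that $\mathbb P(|V|>y^{2/3}S)\le y^{1/3}$. By (5) and (8),
$$
\mathbb P\{F(\varepsilon)+V\le t_\pm\}=1-\alpha+O(\eta+y^{1/3}).
$$
The last two displays prove (b). $\square$

## Appendix B. Regressors: Proof of Proposition 3

**Part (a).** We use Theorem 7.7.1 of Tropp (2015), applied to both signs. Let $W_i$ be independent, centered and self-adjoint, with $\|W_i\|_{\rm op}\le B$ and $\sum_i\mathbb EW_i^2\preceq U$. For $x\ge\|U\|_{\rm op}^{1/2}+B/3$,
$$
\mathbb P\Big(\Big\|\sum_iW_i\Big\|_{\rm op}>x\Big)\le\frac{8\operatorname{tr}U}{\|U\|_{\rm op}}\exp\Big(-\frac{x^2/2}{\|U\|_{\rm op}+Bx/3}\Big).
$$
The bound is dimension free, so it extends to $H$ by finite dimensional approximation.

Take $W_i=n^{-1}T_t^{-1/2}(k_{X_i}\otimes k_{X_i}^*-T)T_t^{-1/2}$ and $B=1/(nt)$. Let $U$ be $TT_t^{-1}/(nt)$ with its top eigenvalue raised to $1/(nt)$. Then $\operatorname{tr}U/\|U\|_{\rm op}\le1+1/t$. For $x=(t_0/2t)^{1/2}$ and $C_0$ large, the failure probability is at most $n^{-2}$. Take a union bound over $t=2^it_0\le2$, $i\ge0$. The norm in (a) is nonincreasing in $t$, which covers the intermediate values.

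**Part (b).** By (a), $\pm(\hat T-T)\preceq(t_0/t)^{1/2}T_t$. Take $t=\max(\nu_j,t_0)$ and apply the min-max principle.

**Part (c).** Write $\mu=\mu_r$. It suffices to show $\|T_\mu^{\bar r}\hat T_\mu^{-\bar r}\|_{\rm op}\le1+C(r)/\sqrt{\log n}$. By (a),
$$
\hat T_\mu\succeq\{1-(t_0/\mu)^{1/2}\}T_\mu\succeq T_\mu/2 .
$$
If $\bar r\le1/2$, the claim follows from operator monotonicity of $x^{2\bar r}$.

Now let $\bar r>1/2$. For $x,y\in\{2^i\mu:i\ge0\}\cap(0,2]$, let $E_x$ be the spectral projection of $T_\mu$ on $[x,2x)$, and $\hat E_y$ that of $\hat T_\mu$ on $[y,2y)$. Put $z=\max(x,y)$. Then $\|T_z^{1/2}E_x\|_{\rm op}^2\le3z$ and $\|T_z^{1/2}\hat E_y\|_{\rm op}^2\le5z$. Part (a) with $t=z$ gives
$$
\|E_x(T-\hat T)\hat E_y\|_{\rm op}\le4\sqrt{t_0z}.
$$
Differentiating $T_\mu^u\hat T_\mu^{-u}$ in $u$ and using the resolvent formula for the logarithm,
$$
T_\mu^{\bar r}\hat T_\mu^{-\bar r}-I=\int_0^{\bar r}\!\!\int_0^\infty T_\mu^u\,T_{\mu+t}^{-1}(T-\hat T)\hat T_{\mu+t}^{-1}\,\hat T_\mu^{-u}\,dt\,du .
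$$
The $(x,y)$ block of this operator therefore has norm at most
$$
4\sqrt{t_0z}\int_0^{\bar r}\Big(\frac{2x}y\Big)^udu\int_0^\infty\frac{dt}{(x+t)(y+t)}\lesssim\sqrt{t_0z}\,\frac{x^{\bar r}-y^{\bar r}}{y^{\bar r}(x-y)}\lesssim\sqrt{t_0}\,z^{\bar r-1/2}\min(x,y)^{-\bar r},
$$
where the quotient is read as a limit when $x=y$. The sums over $z$ and over $\min(x,y)$ are geometric. The total is $\lesssim\sqrt{t_0}\,\mu^{-\bar r}\asymp(\log n)^{-1/2}$. $\square$

## Appendix C. Every spectrum: Proof of Theorem 1

**Sample rates.** Define $\hat\rho^2(r')$ and $\hat\tau^2(r)$ by using $\hat\nu_j$ in Definition 1. By monotonicity, for $m=m(R^2)$,
$$
\hat\tau^2(r)=\max(\hat s_m,R^2\hat\nu_{m+1}^{r-1})\le R^2 .
$$
Since $j\hat\nu_j\le\operatorname{tr}\hat T\le1$, we have $\hat s_j\le n^{-1}\hat\nu_j^{-3/2}$. Hence, for every sample,
$$
\hat\tau^2(r)\le\sup_{\nu>0}\min(n^{-1}\nu^{-3/2},R^2\nu^{r-1})\lesssim n^{-2(r-1)/(2r+1)}. \tag{9}
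$$
On $\mathcal E$, if $\nu_j\ge16t_0$ then $\hat\nu_l/\nu_l\in[1/2,3/2]$ for all $l\le j$. Otherwise $\hat\nu_j\le24t_0\lesssim\mu_r$. So on $\mathcal E$,
$$
\hat\tau^2(r)\lesssim\tau_n^2(r)+\mu_r^{r-1},\qquad \hat\rho^2(r')\lesssim\rho_n^2(r')+\mu_r^{r-1}. \tag{10}
$$

**Coverage.** Condition on $g$ and on regressors in $\mathcal E$. By (2), $f_0$ satisfies the second constraint in Algorithm 1. If $m=0$, the first constraint is vacuous and $f_0$ is covered. If $nR^2\nu_1^r\ge2$, Proposition 3(b) gives $nR^2\hat\nu_1^r\ge1$, so $m\ge1$.

For $m\ge1$, put $d=P_m(f_0-g)$ and $Q(z)=-\|z\|^2-2\langle d,z\rangle$. Since $\tilde f_m-P_mg=d+\xi$, the first constraint at $f_0$ reads $\mathbb P^*\{Q(\mathfrak B)\ge Q(\xi)\}\ge\alpha$. Equivalently, $Q(\xi)$ is at most the largest bootstrap $(1-\alpha)$-quantile of $Q(\mathfrak B)$.

Apply Proposition 2(b) with $w_j=-1$ and $V=0$. By (2) and (9), $\omega^2\lesssim n^{-2(r-1)/(2r+1)}$. Adding $\mathbb P(\mathcal E^c)\le1/n$ proves (a).

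**Diameter.** Condition on $g$ and on arbitrary regressors. We always have $\omega^2\le2R^2$. Let $f\in\hat C$ and $x=P_m(f-g)$. With bootstrap probability at least $\alpha$,
$$
\|x\|^2\le\|d\|^2+2\langle d,\xi\rangle+2|\langle x,\mathfrak B\rangle|+\big|\|\mathfrak B\|^2-\|\xi\|^2\big| .
$$
Apply Markov's inequality and $\mathbb E^*|\langle x,\mathfrak B\rangle|\le\|x\|\|\hat\Sigma\|_{\rm HS}^{1/2}$, and absorb the factor $\|x\|$. This gives
$$
\|x\|^2\lesssim\|d\|^2+|\langle d,\xi\rangle|+\|\hat\Sigma\|_{\rm HS}+\mathbb E^*\big|\|\mathfrak B\|^2-\|\xi\|^2\big| .
$$
The right side does not depend on $f$. Its mean is $\lesssim\|d\|^2+\hat s_m$, by Proposition 2(a) and $\mathbb E\langle d,\xi\rangle^2\le\bar\sigma^2\hat s_m\|d\|^2$. Adding the second constraint, the conditional mean of $\operatorname{diam}^2(\hat C)$ is
$$
\lesssim\|g-f_0\|^2+\hat\tau^2(r)+\mu_r^{r-1}.
$$
Use (10) on $\mathcal E$ and $\hat\tau^2(r)\le R^2$ off it. Since $1/n\le\mu_r^{r-1}$, the first claim in (b) follows.

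**Default center.** This is a penalized selection argument in the style of Birgé and Massart (2001). Condition on the first sample's regressors, and define
$$
Z_j=\sum_{l\le j}\xi_l^2,\qquad b_j=\|f_0-P_jf_0\|,\qquad \Xi=\max_{0\le j\le m}(Z_j-2\bar\sigma^2\hat v_j).
$$
We first show that $\mathbb E\Xi\lesssim\hat s_m$. Group the indices $j\ge1$ according to $\hat v_j/\hat v_m\in(2^{-i-1},2^{-i}]$, and let $j_i$ be the last index in a nonempty group. Within that group,
$$
Z_j-2\bar\sigma^2\hat v_j\le Z_{j_i}-\bar\sigma^2\hat v_{j_i}\le Z_{j_i}-\mathbb EZ_{j_i}.
$$
By (3), the right side has absolute mean $\lesssim\hat s_{j_i}$. The ratio $\hat s_j^2/\hat v_j$ is nondecreasing because $a_j$ is. So $\hat s_{j_i}^2\le2^{-i}\hat s_m^2$, and summing over $i$ gives the claim.

The loss of $g$ is $Z_{\hat J}+b_{\hat J}^2$. Fix $J\le m$. If $\hat J\ge J$, the definition of $\hat J$ gives
$$
8\bar\sigma^2(\hat v_{\hat J}-\hat v_J)\le\sum_{J<j\le\hat J}y_j^2\le2b_J^2+4\bar\sigma^2\hat v_{\hat J}+2\Xi ,
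$$
so $Z_{\hat J}\lesssim\hat v_J+b_J^2+\Xi$. If $\hat J<J$, then $\sum_{\hat J<j\le J}y_j^2\le8\bar\sigma^2\hat v_J$, so $b_{\hat J}^2\le b_J^2+16\bar\sigma^2\hat v_J+2Z_J$. Combining the cases,
$$
\mathbb E\|g-f_0\|^2\lesssim\hat v_J+b_J^2+\hat s_m .
$$
Off $\mathcal E$, take $J=0$ to get a bound of order $R^2$. On $\mathcal E$, let $J$ be the last index with $\hat v_j\le R^2\hat\nu_j^{r'-1}$, or zero if there is none. Then $J\le m$, since $\hat s_j\le\hat v_j$ and $\hat\nu_j\le1$. By (2) with $r'$ in place of $r$,
$$
\hat v_J+b_J^2\lesssim\hat\rho^2(r')+\mu_{r'}^{r'-1}.
$$
As $\mu_{r'}^{r'-1}\le\mu_r^{r-1}$, (10) completes (b).

**Estimation lower bound.** Both lower bounds use $f_z=\sum_{j\le J}z_j\vartheta_je_j$ with $z\in\{\pm1\}^J$, and a small constant $\eta\in(0,1)$.

Let $J$ attain $\rho^2=\rho_n^2(r')$, and set $\vartheta_j^2=\eta^2\rho^2/(n\nu_jv_J)$. Then $\|f_z\|^2=\eta^2\rho^2\le R^2\nu_J^{r'-1}$, so $f_z\in\Theta_{r'}\subset\Theta_r$. Flipping $z_j$ gives Kullback–Leibler divergence $2n\nu_j\vartheta_j^2/\bar\sigma^2\le2\eta^2/\bar\sigma^2$, hence total variation at most $\eta/\bar\sigma$.

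Let $\hat z$ be the first vertex with $f_{\hat z}\in C$, or a fixed vertex if there is none. Average over uniform $z$. Each sign is then misestimated with probability at least $(1-\eta/\bar\sigma)/2$, as in Assouad's lemma. Therefore
$$
2\eta^2\rho^2(1-\eta/\bar\sigma)\le\mathbb E\|f_{\hat z}-f_z\|^2\le\mathbb E\operatorname{diam}^2(C)+4\alpha\eta^2\rho^2 .
$$
Since $\alpha<1/2$, a small $\eta$ gives $\max_z\mathbb E\operatorname{diam}^2(C)\gtrsim\rho^2$.

**Testing lower bound.** Let $J$ attain $\tau^2=\tau_n^2(r)$, and set $\vartheta_j^2=\eta^2\tau^2/(n\nu_js_J)^2$. Then $\|f_z\|=\eta\tau$ and $f_z\in\Theta_r$. Define
$$
W_{jl}=\bar\sigma^{-2}\vartheta_j\vartheta_l\sum_ie_j(X_i)e_l(X_i).
$$
We have $\mathbb E\{e_j(X)e_l(X)\}=\nu_j1\{j=l\}$ and $\sum_le_l(x)^2\le1$. With $2\vartheta_j^2\vartheta_l^2\le\vartheta_j^4+\vartheta_l^4$, these give
$$
\bar\sigma^4\,\mathbb E\|W\|_{\rm HS}^2\le\sum_j(n\nu_j)^2\vartheta_j^4+\sum_jn\nu_j\vartheta_j^4\le\eta^4\Big(\frac{\tau^4}{s_J^2}+\frac{\tau^4}{s_J}\Big)\le\eta^4(1+R^2).
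$$
Given the regressors, compare the uniform mixture over $z$ with $f_0=0$. The second moment of the likelihood ratio is $\mathbb E\exp(z^\top Wz')$, for independent sign vectors $z$ and $z'$. Since $\cosh x\le e^{x^2/2}$, replacing $z'$ and then $z$ by standard Gaussian vectors can only increase it. For $\|W\|_{\rm HS}^2\le1/2$, it is thus at most
$$
\det(I-W^2)^{-1/2}\le(1-\|W\|_{\rm HS}^2)^{-1/2}\le1+\|W\|_{\rm HS}^2 .
$$
In all cases the conditional total variation is at most $\sqrt2\|W\|_{\rm HS}$. The unconditional total variation is therefore $O(\eta^2)$.

Under the mixture, $C$ contains some $f_z$ with probability at least $1-\alpha$. Under $f_0=0$, it therefore contains both $0$ and some $f_z$ with probability at least $1-2\alpha-O(\eta^2)$. Thus $\mathbb E\operatorname{diam}^2(C)\gtrsim\tau^2$ at $0\in\Theta_{r'}$, which completes (c). $\square$

## Appendix D. Balls: Proofs of Theorems 2 and 3

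**Spectral sums.** Summing Assumption 3 over geometric windows gives, for small $t$ and $p=1,2$,
$$
\sum_{\nu_j>t}\nu_j^{-p}\asymp t^{-p}N(t),\qquad \sum_{\nu_j\le t}\nu_j\lesssim tN(t). \tag{11}
$$
Hence $v_j\asymp N(\nu_j)/(n\nu_j)$ and $s_j\asymp N(\nu_j)^{1/2}/(n\nu_j)$. Every small window contains an eigenvalue, so $\rho_n^2(r)\asymp\lambda_n^{r-1}$. The same balance gives the other entries of the table.

Note that $\lambda_n\ge n^{-1/r}\gg\mu_r\gg t_0$. On $\mathcal E$, Proposition 3(b) shows that $\hat\nu_j/\nu_j\to1$ uniformly over $\nu_j\gtrsim n^{-1/r}$.

Let $\Lambda=\sum_j\psi_j^2a_ju_ju_j^\top$. Given the regressors, the bias and variance of $\hat f$ are
$$
\mathsf b=\|\{I-\psi(\hat T/\lambda)\}f_0\|,\qquad \mathsf v=\sum_i\Lambda_{ii}\sigma_i^2 .
$$

**Lemma D.1 (Error of the center).** Let $\lambda\asymp\bar\lambda$, where $\bar\lambda\to0$ is deterministic and $\bar\lambda\ge n^{-1/r}$. On $\mathcal E$,
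$$
\mathsf b^2\lesssim\bar\lambda^{r-1},\qquad \|\Lambda\|_{\rm op}\lesssim\frac1{n\bar\lambda},\qquad \mathsf v\gtrsim\frac{N(\bar\lambda)}{n\bar\lambda}.
$$
Moreover, $\mathsf v=O_p\{N(\bar\lambda)/(n\bar\lambda)\}$, and
$$
\|\hat f-f_0\|^2=(\mathsf b^2+\mathsf v)\big[1+O_p\{N(\bar\lambda)^{-1/2}\}\big].
$$

*Proof.* Proposition 3(c) and admissibility give
$$
\mathsf b\le\{1+o(1)\}R\sup_{\nu\ge0}\{1-\psi(\nu/\lambda)\}(\nu+\mu_r)^{\bar r}\lesssim\lambda^{\bar r}. \tag{12}
$$
The bound on $\|\Lambda\|_{\rm op}$ follows from $\psi(x)^2\lesssim x$.

Next, $\mathsf v\asymp\operatorname{tr}\Lambda$. A window at a large constant multiple of $\bar\lambda$ contains $\gtrsim N(\bar\lambda)$ indices with $\psi_j\ge1/2$, which gives the lower bound. For the upper bound, let $J=\#\{j:\nu_j>\bar\lambda\}$. Then
$$
\operatorname{tr}\Lambda\lesssim\hat v_J+(n\bar\lambda^2)^{-1}\sum_{j>J}\hat\nu_j .
$$
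By the variational principle, $\sum_{j>J}\hat\nu_j\le\operatorname{tr}\hat T-\sum_{j\le J}\langle e_j,\hat Te_j\rangle$. The right side has mean $\sum_{j>J}\nu_j$, and (11) applies.

Finally, $\|\hat f-f_0\|^2$ has conditional mean $\mathsf b^2+\mathsf v$. By (3), its conditional variance is $\lesssim\|\Lambda\|_{\rm op}(\mathsf b^2+\mathsf v)$. Apply Chebyshev's inequality. $\square$

### Proof of Theorem 2

Condition on regressors in $\mathcal E$ for which $\lambda\asymp\lambda_n$.

**Step 1: The pilot.** Let $\chi$ solve $n\ell\chi^r=N(\chi)^{1/2}$. Then $\chi<\lambda_n$. Since $\ell\le N_n^{1/2}$, also $\chi\ge n^{-1/r}$. For $\nu_j\gtrsim\chi$,
$$
\frac{\hat s_j}{\ell\hat\nu_j^{r-1}}\asymp\frac{N(\nu_j)^{1/2}}{n\ell\nu_j^r}.
$$
This ratio is below one on a window at a large constant multiple of $\chi$. It is above one on a window at a small constant multiple. Hence $\hat\nu_m\asymp\chi$. The same argument with $\hat v_j$ shows that the proposed choice $\hat\nu_J$ is of order $\lambda_n$ on $\mathcal E$.

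In the notation of Proposition 2, and using (2),
$$
s\asymp\frac{N(\chi)^{1/2}}{n\chi}=\ell\chi^{r-1},\qquad b^2\lesssim\chi^{r-1}\asymp s/\ell .
$$
Let $x=\lambda_n/\chi$. Since $N(\chi)\lesssim xN_n$, we have $x^r=\ell N_n/N(\chi)^{1/2}\gtrsim(N_n/x)^{1/2}$. Therefore
$$
x\gtrsim N_n^{1/(2r+1)},\qquad s/\lambda_n^{r-1}\asymp\ell x^{1-r}\lesssim N_n^{-\kappa}. \tag{13}
$$

**Step 2: The loss.** Let $Q(z)=\sum_{j\le m}(2\psi_j-1)z_j^2$. Expanding coordinate by coordinate gives
$$
\|\hat f-f_0\|^2=\|\hat f-\tilde f_m\|^2+Q(\xi)+V, \tag{14}
$$
where
$$
V=\Big(b^2-2\sum_{j>m}\psi_j\theta_j^2\Big)-2\sum_{j\le m}(1-\psi_j)\theta_j\xi_j-2\sum_{j>m}\psi_j\theta_j\xi_j .
$$
The term in parentheses lies in $[-b^2,b^2]$. The rest is centered, with variance at most a constant times
$$
a_m\mathsf b^2+\|\Lambda\|_{\rm op}b^2\lesssim\frac{\lambda_n^{r-1}}{n\chi}=\frac{N_n}{x(n\chi)^2}\lesssim\frac{s^2}x .
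$$
Thus $\mathbb E|V|\lesssim s(\ell^{-1}+x^{-1/2})$.

**Step 3: Coverage.** The upper window in Step 1 contains $\gtrsim N(\chi)$ indices $j\le m$. For these, $a_j\asymp1/(n\chi)$ and $\psi_j\lesssim1/x\to0$. Hence $\sum_{j\le m}(2\psi_j-1)^2a_j^2\gtrsim s^2$.

By (14), the ball covers $f_0$ exactly when $Q(\xi)+V\le\hat t$. Proposition 2(b), with the probability of the excluded regressors, bounds the coverage error by a constant times
$$
\lambda_n^{(r-1)/18}+\ell^{-1/3}+x^{-1/6}+n^{-1}.
$$
This is $\lesssim\ell^{-c}$, by (13), $\lambda_n\lesssim1/N_n$ and $\ell\le N_n\le n$.

**Step 4: Radius.** By Markov's inequality, any $(1-\alpha)$-quantile satisfies
$$
|\hat t-Q(\xi)|\le\frac{\mathbb E^*|Q(\mathfrak B)-Q(\xi)|}{\min(\alpha,1-\alpha)}.
$$
So (14) and Proposition 2(a) give $\hat\varrho^2-\|\hat f-f_0\|^2=O_p(s)$. By Lemma D.1, $\|\hat f-f_0\|^2$ has exact order $\lambda_n^{r-1}$ in probability. Now apply (13). $\square$

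### Proof of Theorem 3

**Upper bound.** The first term in (1) is increasing in $\lambda$. The second is nonincreasing, and has order $N(\lambda)/(n\lambda)$ for small $\lambda$ by (11). So $\mathcal P_n\asymp\lambda_n^{r-1}$, and the minimizer satisfies $\lambda_*\asymp\lambda_n$.

On $\mathcal E$, every $j$ with $\hat\nu_j>\lambda_*$ satisfies $|\hat\nu_j/\nu_j-1|\le\eta_n$, for a deterministic $\eta_n\to0$. The sample criterion at $(1+\eta_n)\lambda_*$ is therefore at most $\{1+o(1)\}\mathcal P_n$. The same monotonicity then forces its minimizer $\lambda$ to have order $\lambda_n$, so Theorem 2 applies.

For Pinsker's filter, the supremum in (12) is $(\lambda+\mu_r)^{\bar r}=\{1+o(1)\}\lambda^{\bar r}$. Also $\mathsf v\le\bar\sigma^2\operatorname{tr}\Lambda$. Hence $\mathsf b^2+\mathsf v$ is at most $1+o(1)$ times the minimized sample criterion. Lemma D.1 and Theorem 2 give the claim.

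**Lower bound.** We adapt Pinsker's Gaussian prior, and may assume $\eta<1$. Let $\mathcal J=\{j:\nu_j>\lambda_*\}$. For $j\in\mathcal J$, put
$$
\psi_j^*=\psi(\nu_j/\lambda_*),\qquad p_j=\frac{\bar\sigma^2\psi_j^*}{n\nu_j},\qquad \vartheta_j^2=\frac{p_j}{1-\psi_j^*}.
$$
The first order condition for (1) is $R^2\lambda_*^{r-1}=\sum_jp_j(1-\psi_j^*)$. It implies
$$
\sum_jp_j=\mathcal P_n,\qquad \sum_j\vartheta_j^2\nu_j^{1-r}=R^2 .
$$
The terms of these sums are at most $\bar\sigma^2/(n\lambda_*)$ and $\bar\sigma^2/(n\lambda_*^r)$, respectively. In each case this is a fraction $O(1/N_n)$ of the total.

Draw $f_0=(1-\eta/2)^{1/2}\sum_{j\in\mathcal J}\vartheta_j\zeta_je_j$, with independent standard normal $\zeta_j$. By Chebyshev's inequality, $f_0\in\Theta_r$ with probability tending to one.

On $\mathcal E$, Proposition 3(a) gives $\langle f,\hat Tf\rangle\le\{1+o(1)\}\langle f,Tf\rangle$ on the span of these $e_j$. Also $\vartheta_j^{-2}+n\nu_j/\bar\sigma^2=1/p_j$. The posterior is therefore Gaussian with covariance at least $(1-\eta/2)\operatorname{diag}(p_j)$. By Anderson's inequality, every ball of squared radius $(1-\eta)\mathcal P_n$ has posterior mass at most
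$$
\mathbb P\Big\{(1-\eta/2)\sum_jp_j\zeta_j^2\le(1-\eta)\mathcal P_n\Big\}\to0 .
$$
Under the prior, it follows that $\mathbb P\{f_0\in C_n,\ \operatorname{rad}^2(C_n)<(1-\eta)\mathcal P_n\}\to0$. On the other hand, $\mathbb P(f_0\in C_n\cap\Theta_r)\ge1-\alpha-o(1)$. Subtracting, and bounding the prior average by a supremum, proves the claim. $\square$

## Appendix E. Incremental factor: Proof of Proposition 1

For KRR, $\Lambda=K(K+n\lambda I)^{-2}$. Write $|x|_\Lambda=(x^\top\Lambda x)^{1/2}$. The SV ball is centered at $\hat f$ and has radius $(1+\delta)\hat t_{\rm SV}$. Here $\hat t_{\rm SV}$ is the bootstrap $(1-\alpha)$-quantile of $|\hat\varepsilon\circ(q-\bar q\mathbf 1)|_\Lambda$, where $\hat\varepsilon$ now denotes the KRR residuals and $\bar q$ is the average of the $q_i$. Put
$$
\eta_n=\lambda^{1/(2\beta)}+\lambda^{\bar r}+(n\lambda)^{-1/2},\qquad \pi_n=n\lambda^{r+1/\beta}\asymp n^{-\epsilon/\beta}.
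$$
For small $\epsilon$, Lemma D.1 applies and $\eta_n=o(\pi_n)$.

**Critical value.** Condition on regressors in $\mathcal E$. Then
$$
\mathbb E(\hat\varepsilon_i-\varepsilon_i)^2=\mathbb E\langle\hat f-f_0,k_{X_i}\rangle^2\le\mathsf b^2+\bar\sigma^2\|\Lambda\|_{\rm op}\lesssim\eta_n^2 .
$$
Consequently $\mathbb E|(\hat\varepsilon-\varepsilon)\circ q|_\Lambda^2\lesssim\eta_n^2\mathsf v$. Also $\mathbb E|\bar q\hat\varepsilon|_\Lambda^2\lesssim\|\Lambda\|_{\rm op}\lesssim\eta_n^2\mathsf v$. By (3), $|\varepsilon\circ q|_\Lambda^2$ has mean $\mathsf v$ and variance $\lesssim\eta_n^2\mathsf v^2$.

So the bootstrap statistic is within $O(\eta_n\sqrt{\mathsf v})$ of $\sqrt{\mathsf v}$ in mean. By Markov's inequality, $\hat t_{\rm SV}^2=\mathsf v\{1+O_p(\eta_n)\}$. By Lemma D.1, the event of coverage takes the form
$$
(1+\mathsf b^2/\mathsf v)\{1+O_p(\eta_n)\}\le(1+\delta)^2. \tag{15}
$$

**Bias.** On $\mathcal E$, $\mathsf b^2/\mathsf v\lesssim\pi_n$ throughout $\Theta_r$. With (15), this proves (b).

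Now take $f_1=R\nu_j^{\bar r}e_j\in\Theta_r$ with $\nu_j\asymp\lambda$. On $\mathcal E$ we have $\hat T_\lambda\preceq2T_\lambda$, so at $f_0=f_1$,
$$
\mathsf b=\lambda\|\hat T_\lambda^{-1}f_1\|\ge\lambda R\nu_j^{\bar r}\langle e_j,\hat T_\lambda^{-1}e_j\rangle\gtrsim\lambda^{\bar r}.
$$
Thus $\mathsf b^2/\mathsf v$ has exact order $\pi_n$ in probability at $f_1$, and it vanishes at $f_0=0$.

Along any subsequence with $(1+\delta_n)^2-1\ge(\eta_n\pi_n)^{1/2}$, (15) shows that coverage at $0$ tends to one. Along any subsequence with the reverse inequality, coverage at $f_1$ tends to zero. This proves (a) and (c). $\square$
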